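# Bavard duality for the relative Gromov seminorm, by twisting the collar

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marchand proved that the $\ell^1$-seminorm on the second homology of a space relative to a collection of loops is dual to the norm on its absolute second bounded cohomology. The known proof depends on an isometry theorem proved with either Ivanov's resolutions or Gromov's multicomplexes. We give a short proof from the definitions, valid for every topological space. We twist singular simplices along an explicit flow on the mapping cylinder, average, and antisymmetrise. The key estimate is that a large box of integer points almost coincides with a fixed translate of itself.

## 1. The theorem

All coefficients are real. Singular chains carry the $\ell^1$-norm and bounded singular cochains carry the supremum norm. Homology and bounded cohomology $H_b^*$ carry the quotient seminorms.

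Let $A$ be a disjoint union of circles $\mathbb R/\mathbb Z$, and let $\gamma\colon A\to X$ be a continuous map. Form the mapping cylinder
$$
Y=\bigl(X\sqcup (A\times[0,1])\bigr)\big/\,(z,0)\sim\gamma(z),
$$
and identify $A$ with $A\times\{1\}\subset Y$. By definition, $H_2(X,\gamma)=H_2(Y,A)$. The *relative Gromov seminorm* $\|\alpha\|_1$ of a class $\alpha\in H_2(X,\gamma)$ is the infimum of $\|c\|_1$ over the chains $c\in C_2(Y)$ with $\partial c\in C_1(A)$ that represent $\alpha$.

Call a cochain on $Y$ *relative* if it vanishes on all simplices in $A$. The bounded relative cochains form a complex with cohomology $H_b^*(Y,A)$. Restriction to $X$ gives a map
$$
\rho\colon H_b^k(Y,A)\longrightarrow H_b^k(X).
$$
We shall prove that $\rho$ is bijective for $k\ge2$. As in [11, §3], for $u\in H_b^2(X)$ and $\alpha\in H_2(X,\gamma)$ put
$$
\langle u,\alpha\rangle=f(c),
$$
where $f$ is a bounded relative cocycle with $\rho[f]=u$ and $c$ represents $\alpha$.

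**Theorem.** *Let $X$ be any topological space and let $\gamma\colon\coprod S^1\to X$ be continuous. For every $\alpha\in H_2(X,\gamma;\mathbb R)$,*
$$
\|\alpha\|_1=\sup\left\{\frac{\langle u,\alpha\rangle}{\|u\|_\infty}\;:\;u\in H_b^2(X;\mathbb R)\smallsetminus\{0\}\right\}.
$$
*All the denominators are positive. The supremum is attained if $H_b^2(X)\neq0$, and is read as $0$ otherwise.*

### Previous work

For countable CW-complexes this is Marchand's Theorem B [11], an analogue of Bavard's duality theorem for stable commutator length [2]. Marchand deduces it from four results:

1. the vanishing of bounded cohomology for amenable fundamental groups, which with the long exact sequence shows that $\rho$ is bijective;
2. the theorem that $\rho$ is an isometry;
3. the theorem of Matsumoto–Morita [12] and Ivanov [8] that the seminorm on $H_b^2$ is a norm;
4. the Hahn–Banach duality principle.

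The difficulty is in (2). It was proved, for subspaces whose components have amenable fundamental group, by Bucher, Burger, Frigerio, Iozzi, Pagliantini and Pozzetti [4], and independently by Kim and Kuessner [9]. Blank [3] gives a version for groupoids.

The proof in [9] treats arbitrary spaces, using multicomplexes and Gromov's relative mapping theorem. The proof in [4], for countable CW-pairs, is the simplest I know. It passes to the universal cover and uses three further tools:

- Ivanov's theorem [7] that the bounded cochains of the universal cover form a strong relatively injective resolution, which is the core of Gromov's mapping theorem;
- the comparison theory of such resolutions;
- the resolution associated with an amenable action.

### What is new

The contribution is the proof. One explicit chain map, built in §3, gives (1) and (2) together. We also include the short standard arguments for (3) and (4), so **no result about bounded cohomology is assumed**. The proof needs no covering space of $X$, group cohomology, resolution, multicomplex, long exact sequence or theory of surfaces. Null-homotopic, torsion and repeated loops need no separate treatment.

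The simplification comes from the fact that rotation of the circles extends to a flow on the mapping cylinder. We do not reprove the results of [4, 9] for general amenable subspaces, which the Theorem does not need.

Several ingredients are old. Spinning vertices around boundary curves is Thurston's idea [13]. Averaging chains to force cancellation is Gromov's diffusion [5]. Alpert and Katz [1] combine diffusion with straightening and antisymmetrisation. Löh [10] averages each vertex independently over a Følner set, for groups and aspherical spaces. Alternation is also what makes cochains vanish on the subspace in [4]. The flow lets us carry out these operations directly on the singular simplices of $Y$, whatever the topology of $X$.

## 2. Three textbook tools

**Prisms** [6, proof of Theorem 2.10]. A homotopy $H\colon\Delta^k\times[0,1]\to Y$ determines a chain $P(H)$, a signed sum of $k+1$ simplices in the image of $H$, with
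$$
H_1-H_0=\partial P(H)+\sum_j(-1)^jP(\partial_jH).
$$
Here $\partial_jH$ is the restriction of the homotopy to the $j$-th face. Since $\|P(H)\|_1\le k+1$, homotopic maps induce the same map on $H_b^*$. Continuous maps do not increase seminorms, and $Y$ deformation retracts to $X$. So restriction $H_b^*(Y)\to H_b^*(X)$ is an isometric isomorphism.

**Antisymmetrisation.** Let permutations $\pi$ of the vertices act affinely on $\Delta^k$. Then
$$
\operatorname{Alt}\sigma=\frac1{(k+1)!}\sum_\pi\operatorname{sgn}(\pi)\,\sigma\circ\pi
$$
defines a chain map of norm at most $1$. It satisfies $\operatorname{Alt}-\mathrm{id}=\partial Q+Q\partial$, where $Q\sigma=\sigma_*q_k$ for fixed chains $q_k\in C_{k+1}(\Delta^k)$. Indeed, take $q_0=0$ and, inductively, let $q_k$ fill the cycle $\operatorname{Alt}\iota-\iota-Q\partial\iota$ in the convex set $\Delta^k$, where $\iota=\mathrm{id}_{\Delta^k}$. In particular, $Q$ is bounded in each degree and preserves $C_*(A)$.

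**The Hahn–Banach theorem.** Besides its use in §5, it provides a linear functional $\operatorname{Lim}$ of norm $1$ on bounded real sequences that extends the ordinary limit.

## 3. Twisting the collar

**Lemma 1.** *For $N\ge1$ there are chain maps $S_N\colon C_*(Y)\to C_*(Y)$ and linear maps $K_N\colon C_*(Y)\to C_{*+1}(Y)$, all preserving $C_*(A)$, such that:*

- **(a)** *$\|S_N\|\le1$;*
- **(b)** *$S_N-\mathrm{id}=\partial K_N+K_N\partial$, and in each degree $\|K_N\|$ is bounded independently of $N$;*
- **(c)** *$\|S_N\sigma\|_1=O(1/N)$ for each fixed simplex $\sigma$ in $A$ of dimension at least $1$.*

*Proof.* For $s\in\mathbb R$, let $R_s\colon Y\to Y$ be the identity on $X$, and on the cylinder put
$$
R_s(z,t)=(z+st,\;t).
$$
This is a continuous flow. It rotates each circle of $A$ by $s$.

Write points of $\Delta^k$ in barycentric coordinates $x=(x_0,\dots,x_k)$, and put $n\cdot x=\sum_j n_jx_j$.

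*Step 1: straightening.* We attach to each singular simplex $\sigma\colon\Delta^k\to Y$ a continuous function $\theta_\sigma\colon\Delta^k\to\mathbb R$ whose restriction to the $j$-th face is $\theta_{\partial_j\sigma}$.

If $\sigma$ lies in a circle of $A$, lift it to $\tilde\sigma\colon\Delta^k\to\mathbb R$. Let $d\in\mathbb Z^{k+1}$ list the floors of the values of $\tilde\sigma$ at the vertices, and set
$$
\theta_\sigma(x)=d\cdot x-\tilde\sigma(x).
$$
This is independent of the lift, because $\sum_j x_j=1$, and it is compatible with faces.

For the other simplices, use induction on $k$, starting with $\theta_\sigma=0$ for $k=0$. The functions already attached to the faces of $\sigma$ agree on overlaps, so they define a continuous function on $\partial\Delta^k$. Let $\theta_\sigma$ be any continuous extension of it to $\Delta^k$.

*Step 2: twisting and averaging.* For a $k$-simplex $\sigma$ and $n\in\mathbb Z^{k+1}$, define the simplex
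$$
\sigma^n(x)=R_{\theta_\sigma(x)+n\cdot x}\bigl(\sigma(x)\bigr).
$$
With $B=\{1,\dots,N\}^{k+1}$, put
$$
D_N\sigma=\frac1{|B|}\sum_{n\in B}\sigma^n,\qquad S_N=\operatorname{Alt}\circ D_N .
$$
Both maps preserve $C_*(A)$ and have norm at most $1$. This gives (a).

The homotopy
$$
H^{\sigma,n}(x,\tau)=R_{\tau(\theta_\sigma(x)+n\cdot x)}\bigl(\sigma(x)\bigr)
$$
joins $\sigma$ to $\sigma^n$, and it stays in $A$ if $\sigma$ lies in $A$. Its $j$-th face is $H^{\partial_j\sigma,\,n'}$, where $n'$ is $n$ with the $j$-th coordinate deleted. As $n$ runs through $B$, the vector $n'$ runs $N$ times through $\{1,\dots,N\}^k$. Averaging the prism formula over $B$ therefore gives
$$
D_N-\mathrm{id}=\partial P_N+P_N\partial,\qquad\text{where }P_N\sigma=\frac1{|B|}\sum_{n\in B}P(H^{\sigma,n}).
$$
Hence $D_N$ and $S_N$ are chain maps, and the identity in (b) holds with $K_N=QD_N+P_N$. This map preserves $C_*(A)$ and has norm at most $\|q_k\|_1+k+1$ in degree $k$.

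*Step 3: cancellation.* Let $\sigma$ lie in a circle of $A$, with $k\ge1$ and with $d$ as in Step 1. For $m\in\mathbb Z^{k+1}$, write $[m]$ for the simplex $x\mapsto m\cdot x \pmod 1$ in that circle. By the choice of $\theta_\sigma$,
$$
\sigma^n=[d+n].
$$
The box $B$ is invariant under permutations of the coordinates, and $\sum_\pi\operatorname{sgn}\pi=0$ because $k\ge1$. Thus $\operatorname{Alt}\sum_{m\in B}[m]=0$, and so
$$
S_N\sigma=\frac1{|B|}\operatorname{Alt}\Bigl(\sum_{m\in d+B}[m]-\sum_{m\in B}[m]\Bigr).
$$
The terms common to the two boxes cancel, leaving
$$
\|S_N\sigma\|_1\le\frac{|(d+B)\,\triangle\,B|}{|B|}\le\frac2N\sum_j|d_j| .
$$
This proves (c). ∎

**Lemma 2.** *For $k\ge2$, the map $\rho\colon H_b^k(Y,A)\to H_b^k(X)$ is an isometric isomorphism.*

*Proof.* By §2 it suffices to treat the map $i\colon H_b^k(Y,A)\to H_b^k(Y)$ induced by the inclusion of cochains. For a bounded cochain $f$ on $Y$, define
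$$
(Sf)(\sigma)=\operatorname{Lim}_N f(S_N\sigma),\qquad (Kf)(\sigma)=\operatorname{Lim}_N f(K_N\sigma).
$$
By Lemma 1(a) and (b), these are bounded cochains, and
$$
\|Sf\|_\infty\le\|f\|_\infty,\qquad \delta S=S\delta,\qquad Sf-f=\delta Kf+K\delta f .
$$
By (c), $Sf$ is relative whenever $f$ has degree at least $1$. This applies in degrees $k-1$ and $k$, so $S$ induces a map $H_b^k(Y)\to H_b^k(Y,A)$.

If $f$ is a cocycle, then $Sf-f=\delta Kf$. If $f$ is also relative, then so is $Kf$, because each $K_N$ preserves $C_*(A)$. Hence the map induced by $S$ is a two-sided inverse of $i$. Neither map increases seminorms, so both are isometries. ∎

## 4. The denominators are positive

The next lemma is due to Matsumoto–Morita [12] and Ivanov [8]. We give the usual doubling argument, written for singular cochains.

**Lemma 3.** *If $u\in H_b^2(X)$ and $\|u\|_\infty=0$, then $u=0$.*

*Proof.* Choose a base point in each path component of $X$, and for each $x\in X$ a path $p_x$ from the base point to $x$. For a bounded $1$-cochain $b$ and a path $e$ from $x$ to $y$, put
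$$
b'(e)=b(p_x)+b(e)-b(p_y).
$$
The map $b\mapsto b'$ is linear, and $\delta b'=\delta b$ because $b-b'$ is a coboundary. We claim that $\|b'\|_\infty\le3D$, where $D=\|\delta b\|_\infty$.

If a concatenation $e_1e_2$ is homotopic to $e_3$ relative to endpoints, then $e_1+e_2-e_3$ is the boundary of one singular triangle. So
$$
|b(e_1)+b(e_2)-b(e_3)|\le D.\tag{$*$}
$$
Let $M<\infty$ be the supremum of $|b(\ell)|$ over all loops $\ell$. Applying $(*)$ to $(\ell,\ell,\ell\ell)$ gives $2M\le M+D$, so $M\le D$. Now let $\ell$ be the loop $p_x\,e\,\overline{p_y}$, where the bar denotes reversal. Then
$$
b'(e)=\bigl(b(p_x)+b(e)-b(p_xe)\bigr)-\bigl(b(\ell)+b(p_y)-b(p_xe)\bigr)+b(\ell).
$$
Each of the three terms has absolute value at most $D$, which proves the claim.

Suppose $u=[g]$ has seminorm $0$. Then there are bounded cochains $b_m$ with $\delta b_m\to g$ uniformly. By the claim applied to differences, $(b_m')$ is uniformly Cauchy. Its limit $b$ is bounded and satisfies $\delta b=g$. Thus $u=0$. ∎

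## 5. Proof of the Theorem

The pairing is well defined by Lemma 2, and the denominators are positive by Lemma 3.

Let $c$ represent $\alpha$, and put $W=C_2(A)+\partial C_3(Y)$. The representatives of $\alpha$ form the coset $c+W$, so
$$
\|\alpha\|_1=\operatorname{dist}(c,W).
$$
The bounded relative $2$-cocycles are exactly the bounded linear functionals on $C_2(Y)$ that vanish on $W$, and the supremum norm is the operator norm. Every such $f$ therefore satisfies $|f(c)|\le\|f\|_\infty\|\alpha\|_1$. Take the infimum over all $f$ with $\rho[f]=u$. Since $\rho$ is an isometry, we obtain
$$
|\langle u,\alpha\rangle|\le\|u\|_\infty\,\|\alpha\|_1\qquad\text{for all }u\in H_b^2(X).
$$
So the supremum is at most $\|\alpha\|_1$. If $\|\alpha\|_1=0$, all the pairings vanish and we are done.

If $\|\alpha\|_1>0$, the Hahn–Banach theorem gives a functional $f$ of norm $1$ that vanishes on $W$ and has $f(c)=\operatorname{dist}(c,W)$. The class $u=\rho[f]$ satisfies $\langle u,\alpha\rangle=\|\alpha\|_1>0$ and $\|u\|_\infty\le1$. Hence $u\neq0$ and
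$$
\frac{\langle u,\alpha\rangle}{\|u\|_\infty}\ge\|\alpha\|_1 .
$$
The supremum therefore equals $\|\alpha\|_1$ and is attained at $u$. ∎

**Remark.** The construction also computes the pairing. Let $c$ represent $\alpha$. By Lemma 1, the chains $c_N=S_Nc$ represent $\alpha$ and satisfy
$$
\|c_N\|_1\le\|c\|_1,\qquad\|\partial c_N\|_1=O(1/N).
$$
This is an explicit form, for the pair $(Y,A)$, of Gromov's equivalence theorem [5, 4].

Let $r\colon Y\to X$ be the retraction and let $g$ be any bounded cocycle representing $u$. A bounded relative cocycle $f$ with $\rho[f]=u$ has the form $r^*g+\delta b$ with $b$ bounded. Thus $\langle u,\alpha\rangle=f(c_N)=g(r_*c_N)+b(\partial c_N)$, and
$$
\langle u,\alpha\rangle=\lim_{N\to\infty}g(r_*c_N)
$$
as an ordinary limit, with error $O(1/N)$.

## References

1. H. Alpert and G. Katz, *Using simplicial volume to count multi-tangent trajectories of traversing vector fields*, Geom. Dedicata 180 (2016), 323–338.
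2. C. Bavard, *Longueur stable des commutateurs*, Enseign. Math. 37 (1991), 109–150.
3. M. Blank, *Relative bounded cohomology for groupoids*, arXiv:1505.05126.
4. M. Bucher, M. Burger, R. Frigerio, A. Iozzi, C. Pagliantini and M. B. Pozzetti, *Isometric embeddings in bounded cohomology*, J. Topol. Anal. 6 (2014), 1–25; arXiv:1305.2612.
5. M. Gromov, *Volume and bounded cohomology*, Publ. Math. IHÉS 56 (1982), 5–99.
6. A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.
7. N. V. Ivanov, *Foundations of the theory of bounded cohomology*, J. Soviet Math. 37 (1987), 1090–1115.
8. N. V. Ivanov, *The second bounded cohomology group*, J. Soviet Math. 52 (1990), 2822–2824.
9. S. Kim and T. Kuessner, *Simplicial volume of compact manifolds with amenable boundary*, J. Topol. Anal. 7 (2015), 23–46; arXiv:1205.1375.
10. C. Löh, *Explicit $\ell^1$-efficient cycles and amenable normal subgroups*, arXiv:1704.05345.
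11. A. Marchand, *Bavard duality for the relative Gromov seminorm*, Enseign. Math. (2024), DOI 10.4171/LEM/1087; arXiv:2305.02149.
12. S. Matsumoto and S. Morita, *Bounded cohomology of certain groups of homeomorphisms*, Proc. Amer. Math. Soc. 94 (1985), 539–544.
13. W. P. Thurston, *The Geometry and Topology of Three-Manifolds*, Princeton lecture notes, 1978–1980.
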